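\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}

\title[Eells--Sampson theorem in arbitrary step]
{A short proof of the Eells--Sampson theorem for subelliptic
harmonic maps in arbitrary step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the subelliptic harmonic map heat flow from a compact
sub-Riemannian manifold to a compact Riemannian manifold of nonpositive
sectional curvature. Dong proved that the flow exists for all time, and
that it converges uniformly when the source has step $2$ or arises from
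a tense Riemannian foliation. We give a short proof of these results
which applies to every bracket generating distribution and gives
convergence in $C^\infty$. The main step is an interpolation inequality
obtained by integrating the Koszul formula. Neither heat kernel
estimates nor $L^p$ regularity theory for hypoelliptic operators are
needed.
\end{abstract}

\maketitle

\section*{Introduction}

In sub-Riemannian geometry lengths are measured only along a subbundle
of the tangent bundle, and the other directions are reached through Lie
brackets. Let $M$ be a connected manifold and $H\subset TM$ a subbundle
with a fiber metric $g_H$. We call $(M,H,g_H)$ a sub-Riemannian manifold
of step $r$ if the sections of $H$ and their iterated brackets of length
at most $r$ span every tangent space. We fix a Riemannian metric $g$
extending $g_H$ and write $(M,H,g_H;g)$ for the resulting structure.

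A map $f$ from $M$ to a Riemannian manifold $(N,h)$ has the horizontal
energy
\[
E_H(f)=\frac12\int_M|df_H|^2\,dv_g,\qquad df_H=df|_H. \tag{0.1}
\]
The critical points of $E_H$ are the subelliptic harmonic maps. They are
the solutions of
\[
\tau_H(f)=0, \tag{0.2}
\]
where $\tau_H$ is the negative $L^2$ gradient of $E_H$. As in the work of
Eells and Sampson [ES], one looks for them in a given homotopy class by
means of the heat flow
\[
\partial_tf=\tau_H(f),\qquad f|_{t=0}=\varphi. \tag{0.3}
\]

The study of (0.2) began with Jost and Xu [JX], who solved a Dirichlet
problem, and was taken up on CR manifolds by Barletta, Dragomir and
Urakawa [BDU]. For the regularity of energy minimizers with singular
targets, see [AGJ] and its references. For compact strictly pseudoconvex
CR sources and nonpositively curved targets, an Eells--Sampson theorem
was proved by Chang and Chang [ChC] under a commutation hypothesis, which
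Ren and Yang [RY] removed. The closest work to ours is that of Dong [Do].
He proved that, for such targets, (0.3) has a global solution on every
compact sub-Riemannian manifold. He also proved that the solution
converges uniformly if $M$ has step $2$, or if $H$ is the horizontal
bundle of a tense Riemannian foliation. The same two classes of sources
are treated in [DLY], where a potential is added. The proofs in [RY],
[Do] and [DLY] rest on volume estimates for Carnot--Carath\'eodory balls,
bounds for the heat kernel and its gradient, and the Rothschild--Stein
regularity theory.

We give a shorter argument, in which the two classes need not be
distinguished. Throughout, compact manifolds have no boundary.

\begin{thmA}
Let $(M,H,g_H;g)$ be a compact sub-Riemannian manifold of any step, and
let $(N,h)$ be a compact Riemannian manifold of nonpositive sectional
curvature. For every smooth $\varphi:M\to N$, the flow $(0.3)$ has a
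unique smooth solution $f:M\times[0,\infty)\to N$. It satisfies
\[
\sup_{M\times[0,\infty)}|df|\le C\sup_M|d\varphi|,
\]
where $df$ is the full spatial differential and $C$ depends only on
$(M,H,g)$. Moreover, the maps $f(\cdot,t)$, $t\ge0$, form a bounded set
in $C^k$ for every $k$.
\end{thmA}

\begin{thmB}
Under the same hypotheses, $f(\cdot,t)$ converges in $C^\infty$, as
$t\to\infty$, to a smooth subelliptic harmonic map $f_\infty$ homotopic
to $\varphi$.
\end{thmB}

These statements contain Theorems A, B and C of [Do]. We know of no
earlier proof of convergence for general $H$.

The difficulty is that the flow decreases only the horizontal energy,
whereas the Bochner formula involves all of $df$. In step $2$ the
vertical part of $df$ is controlled pointwise by the skew part of the
horizontal Hessian, and this is exploited in [RY] and [Do]. We replace
that pointwise fact by an integral inequality which is valid in any step
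(Lemma 3.2). It leads to estimates for the ordinary harmonic map flows
of Riemannian metrics approximating $g_H$, uniform both in time and in
the approximation. Existence and subconvergence then follow from the
Arzel\`a--Ascoli theorem.

Besides textbook facts on Sobolev spaces, isometric embeddings and
Hadamard manifolds, we quote three classical results: short-time
existence for the Riemannian flow, H\"ormander's $L^2$ estimate for
functions, and Moser's composition inequality (Theorems 1.1, 2.1 and
2.4). Several of the techniques are also classical. Elliptic
regularization with commutator estimates goes back to Kohn and Nirenberg
[KN]; see [CC] for its use in sub-Riemannian geometry. Lemma 2.3 is
Moser's iteration [Mo] in the form given by Alikakos [Al]. Lemma 3.1 is a
version, uniform in the approximation, of the Bochner inequalities of
[RY] and [Do]. The induction on brackets in Lemma 3.2 is a covariant
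analogue of the one in Kohn's proof of H\"ormander's theorem [Ko]. The
last step of the proof follows Hartman [Ha].

In \S1 we introduce the approximating flows, and in \S2 we prepare the
linear estimates. The two geometric inequalities are proved in \S3. The
solution is constructed in \S4, and its uniqueness and convergence are
established in \S5.

\section{Sub-Riemannian geometry and Riemannian approximation}

From now on $M$ and $N$ are as in Theorem A, and $M$ has step $r$. Let
$V$ be the $g$-orthogonal complement of $H$, let $d$ be its rank, and
write $g=g_H+g_V$. Integrals, divergences and adjoints refer to $dv_g$.
The $L^2$ norm and inner product are $\|\cdot\|$ and $(\cdot,\cdot)$.

For a smooth map $f:M\to N$ and a vector field $W$ on $M$, put
$f_W=df(W)$. Let $\nabla$ be the pull-back to $f^{-1}TN$ of the
Levi-Civita connection of $N$, and let $R$ be the curvature tensor of
$N$. Then
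\[
\nabla_Uf_W-\nabla_Wf_U=f_{[U,W]},\qquad
[\nabla_U,\nabla_W]-\nabla_{[U,W]}=R(f_U,f_W), \tag{1.1}
\]
and the curvature hypothesis reads $\la R(\xi,\eta)\eta,\xi\ra\le0$. No
connection on $M$ will be used.

Cover $M$ by finitely many open sets carrying orthonormal frames adapted
to $H\oplus V$. Multiply these frames by smooth cut-off functions
$\chi_\nu$ with $\sum\chi_\nu^2=1$. This gives global vector fields
$X_1,\dots,X_q$, of which the first $l$ are horizontal and the others
vertical. With the index ranges $1\le i\le l$ and $1\le A,B\le q$, we have
\[
W=\sum_Bg(W,X_B)X_B,\qquad |df|^2=\sum_B|f_{X_B}|^2,\qquad
|df_H|^2=\sum_i|f_{X_i}|^2. \tag{1.2}
\]
Let $\mathcal B$ be the finite set of brackets
$[X_{i_1},[X_{i_2},\dots,X_{i_j}]\cdots]$ of length $1\le j\le r$. Since
the $X_i$ generate the sections of $H$ over $C^\infty(M)$, the Leibniz
rule shows that $\mathcal B$ spans every tangent space. By compactness,
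\[
|df|\le C\sum_{Z\in\mathcal B}|f_Z|. \tag{1.3}
\]

For $0\le\e\le1$, put $Y_A=X_A$ if $A\le l$ and $Y_A=\e X_A$ if $A>l$.
Let $b_A=\dv Y_A$, so that $Y_A^*=-Y_A-b_A$, and define
\[
L_\e=-\sum_AY_A^*Y_A,\qquad
E_\e(f)=\frac12\sum_A\|f_{Y_A}\|^2,\qquad
\tau_\e(f)=\sum_A(\nabla_{Y_A}+b_A)f_{Y_A}.
\]
By (1.1) and integration by parts, the first variation of $E_\e$ in the
direction $\xi$ is $\sum_A(\nabla_{Y_A}\xi,f_{Y_A})=-(\xi,\tau_\e(f))$.
Hence $E_0=E_H$ and $\tau_0=\tau_H$, while $L_0$ is the sub-Laplacian
$\Delta_H$. We consider the flows
\[
\partial_tf=\tau_\e(f),\qquad f|_{t=0}=\varphi. \tag{1.4}
\]
Every smooth solution satisfies
\[
\frac{d}{dt}E_\e(f)=-\|\tau_\e(f)\|^2,\qquad\text{and so}\qquad
\|df_H\|^2\le2E_\e(f)\le\|d\varphi\|^2. \tag{1.5}
\]

For $\e>0$ the metric $g_\e=g_H+\e^{-2}g_V$ has volume element
$\e^{-d}dv_g$, a constant multiple of $dv_g$. Thus $\tau_\e$ is the usual
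tension field for $g_\e$, and the following result applies to (1.4).

\begin{theorem}[{[ES]; see also [Ta, Chapter 15]}]
For any smooth initial map between compact Riemannian manifolds, the
harmonic map heat flow has a unique smooth solution on a maximal time
interval $[0,T)$, where $0<T\le\infty$.
\end{theorem}

All vector fields and differential operators formed below from the $Y_A$
have coefficients which are polynomials in $\e$. For this reason
\emph{all constants are independent of $\e\in[0,1]$}. They are also
independent of the time interval, and before \S4.2 they do not depend on
$N$ or $\varphi$.

\begin{remark}
If $d\ge1$, any smooth positive measure $\psi\,dv_g$ is the volume
measure of the extension $g_H+\psi^{2/d}g_V$. Theorems A and B therefore
remain true with such a measure in (0.1).
\end{remark}

\section{Analysis for the sub-Laplacian}

Let $\Delta$ be the Laplacian of $g$. For a smooth function $v$ with
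values in a Euclidean space, and for $\sigma\in\R$, put
\[
\|v\|_\sigma=\|(1-\Delta)^{\sigma/2}v\|,\qquad
\|\nabla^Hv\|^2=\sum_i\|X_iv\|^2.
\]
The only result we need from subelliptic theory is the basic estimate for
bracket generating vector fields. Its usual local form gives the
following one by a partition of unity.

\begin{theorem}[{[H\"o], [Ko]}]
There are $s>0$ and $C_0>0$ such that
$\|v\|_s^2\le C_0(\|\nabla^Hv\|^2+\|v\|^2)$ for all smooth $v$.
\end{theorem}

It will be used only through the next lemma.

\begin{lemma}
Let $k>0$, $a\ge1$ and $b\ge0$. Suppose that $v$ is smooth on
$M\times[0,T)$ and satisfies, at all times,
\[
\|v\|_{-k}\le b,\qquad
\frac{d}{dt}\|v\|^2\le-\|\nabla^Hv\|^2+a(\|v\|^2+b^2).
\]
Then $\|v(t)\|^2\le\max\{\|v(0)\|^2,\,C_ka^{k/s}b^2\}$, where $C_k$
depends only on $k$, $s$ and $C_0$.
\end{lemma}

\begin{proof}
For $\lambda,\eta>0$ we have
$1\le\eta\lambda^s+\eta^{-k/s}\lambda^{-k}$, because one of the two terms
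is at least $1$. Applying this to the eigenvalues of $1-\Delta$ gives
$\|v\|^2\le\eta\|v\|_s^2+\eta^{-k/s}b^2$. Take $\eta=1/(3aC_0)$. By
Theorem 2.1 and $a\ge1$,
\[
2a\|v\|^2\le\|\nabla^Hv\|^2+3a(3aC_0)^{k/s}b^2.
\]
Hence $\frac{d}{dt}\|v\|^2\le-a\,(\|v\|^2-C_ka^{k/s}b^2)$, and the
assertion follows.
\end{proof}

\begin{lemma}
Let $c\ge1$, and let $w\ge0$ be a smooth function on $M\times[0,T)$ with
$(\partial_t-L_\e)w\le cw$. Then, with $C=C(c,M,H,g)$,
\[
\sup_{M\times[0,T)}w\le
C\max\Big\{\sup_Mw(\cdot,0),\ \sup_{t<T}\|w(t)\|_{L^1}\Big\}.
\]
\end{lemma}

\begin{proof}
For $p=1,2,4,\dots$ let
$m_p=\max\{\sup_Mw(\cdot,0),\ \sup_t\|w(t)\|_{L^p}\}$. Suppose that
$m_p<\infty$. The function $v=w^p$ satisfies $(\partial_t-L_\e)v\le cpv$.
Multiplying by $2v$ and integrating, we get
\[
\frac{d}{dt}\|v\|^2\le-2\|\nabla^Hv\|^2+2cp\|v\|^2.
\]
Fix $k>\frac12\dim M$. By the Sobolev embedding and duality,
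$\|v\|_{-k}\le C\|v\|_{L^1}\le Cm_p^p$. Also
$\|v(0)\|^2\le\operatorname{vol}(M)\,m_p^{2p}$. Lemma 2.2 with $a=2cp$
now gives
\[
m_{2p}\le(Cp^{k/s})^{1/(2p)}m_p,
\]
with $C\ge1$ independent of $p$. The product of these factors over
$p=1,2,4,\dots$ converges. So $m_p\le Cm_1$ for all such $p$, and we let
$p\to\infty$.
\end{proof}

Finally we recall Moser's composition inequality, which passes from
$\R^n$ to $M$ by localization.

\begin{theorem}[{[Ta, Chapter 13, \S3]}]
Let $G$ be a smooth map between Euclidean spaces, let $k\ge0$ be an
integer, and let $\Lambda>0$. There is a constant $C$ such that
$\|G(u)\|_k\le C(1+\|u\|_k)$ for all smooth $u$ on $M$ with
$\sup|u|\le\Lambda$.
\end{theorem}

\section{Bochner and Koszul type formulas}

For a smooth map $f:M\to N$, put
\[
S_\e=\Big(\sum_{A,B}|\nabla_{Y_A}f_{X_B}|^2\Big)^{1/2}.
\]
Then $S_0\le S_\e$, and $S_0$ measures the horizontal derivatives of the
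full differential. Expanding a vector field $W$ as in (1.2), we find
\[
|\nabla_{Y_A}f_W|\le C_W(S_\e+|df|),\qquad
|\nabla_{X_i}f_W|\le C_W(S_0+|df|), \tag{3.1}
\]
where $C_W$ is controlled by the $C^1$ norm of $W$.

\begin{lemma}
There is $c\ge1$ such that every smooth solution of $(1.4)$ satisfies
\[
(\partial_t-L_\e)|df|^2\le-S_0^2+c\,|df|^2.
\]
\end{lemma}

\begin{proof}
For vector fields $Y,Z$ and a function $b$ on $M$, (1.1) gives
\begin{align*}
\nabla_Z\nabla_Yf_Y&=\nabla_Y\nabla_Yf_Z+R(f_Z,f_Y)f_Y
 +2\nabla_Yf_{[Z,Y]}+f_{[[Z,Y],Y]},\\
\nabla_Z(bf_Y)&=b\nabla_Yf_Z+bf_{[Z,Y]}+(Zb)f_Y.
\end{align*}
Put $\mathcal L=\sum_A(\nabla_{Y_A}+b_A)\nabla_{Y_A}$. Since
$\nabla_tf_Z=\nabla_Z\tau_\e(f)$, these identities and (3.1) show that,
for $Z=X_B$,
\[
\Big|(\nabla_t-\mathcal L)f_Z-\sum_AR(f_Z,f_{Y_A})f_{Y_A}\Big|
\le C(S_\e+|df|).
\]
The curvature term has nonpositive inner product with $f_Z$. Therefore
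\begin{align*}
(\partial_t-L_\e)|df|^2
&=-2S_\e^2+2\sum_B\la(\nabla_t-\mathcal L)f_{X_B},f_{X_B}\ra\\
&\le-2S_\e^2+C|df|(S_\e+|df|)\le-S_\e^2+c\,|df|^2. \qedhere
\end{align*}
\end{proof}

The next lemma is the key to the proof. It involves neither the flow nor
the curvature of $N$.

\begin{lemma}
For every $\delta>0$ there is $C_\delta$ such that every smooth map
$f:M\to N$ satisfies
\[
\|df\|^2\le\delta\|S_0\|^2+C_\delta\|df_H\|^2.
\]
\end{lemma}

\begin{proof}
Let $X$ be one of the horizontal fields $X_i$, let $Y\in\mathcal B$, and
put $Z=[X,Y]$. Expanding the three derivatives below and using the first
identity in (1.1), we obtain the Koszul formula
\[
\begin{aligned}
&X\la f_Y,f_Z\ra-Y\la f_X,f_Z\ra+Z\la f_X,f_Y\ra\\
&\quad=\la\nabla_Xf_Y-\nabla_Yf_X,f_Z\ra
 +\la f_Y,\nabla_Xf_Z+\nabla_Zf_X\ra
 +\la f_X,\nabla_Zf_Y-\nabla_Yf_Z\ra\\
&\quad=|f_Z|^2+\la f_Y,\,2\nabla_Xf_Z+f_{[Z,X]}\ra
 +\la f_X,f_{[Z,Y]}\ra.
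\end{aligned}\tag{3.2}
\]
Integrate over $M$, using $\int_MU\psi=-\int_M\psi\dv U$ on the left. The
only second derivative of $f$ that remains is $\nabla_Xf_Z$, which is
controlled by (3.1) because $X$ is horizontal. Every term other than
$|f_Z|^2$ contains a factor $f_X$ or $f_Y$. With
$\Theta=\|S_0\|+\|df\|$, the Schwarz inequality gives
\[
\|f_{[X,Y]}\|^2\le C\big(\|df_H\|+\|f_Y\|\big)\,\Theta. \tag{3.3}
\]
Since $\|df_H\|\le\Theta$, it follows from (3.3) by induction on $j$ that
every $Z\in\mathcal B$ of length $j$ satisfies
\[
\|f_Z\|\le C\|df_H\|^{\theta_j}\Theta^{1-\theta_j},\qquad
\theta_j=2^{1-j}.
\]
The case $j=1$ is clear, and each application of (3.3) halves the
exponent. By (1.3) we conclude that
$\|df\|\le C\|df_H\|^{\theta_r}\Theta^{1-\theta_r}$. Young's inequality
then gives, for every $\eta>0$,
\[
\|df\|^2\le\eta\big(\|S_0\|^2+\|df\|^2\big)+C_\eta\|df_H\|^2.
\]
Take $\eta=\delta/(1+\delta)$ and absorb the term $\eta\|df\|^2$.
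\end{proof}

\section{Existence of the subelliptic harmonic map heat flow}

In \S4.1 and \S4.2, $f$ is any smooth solution of (1.4) on
$M\times[0,T)$, where $0\le\e\le1$ and $T\le\infty$.

\subsection{The gradient estimate}

\begin{proposition}
$\sup_{M\times[0,T)}|df|\le C\sup_M|d\varphi|$, where $C=C(M,H,g)$.
\end{proposition}

\begin{proof}
Integrate Lemma 3.1 over $M$. Then use Lemma 3.2 with $\delta=1/(c+1)$,
together with (1.5):
\[
\frac{d}{dt}\|df\|^2\le-\|S_0\|^2+c\|df\|^2
\le-\|df\|^2+C\|d\varphi\|^2.
\]
Thus $\|df\|^2\le C\|d\varphi\|^2$ at all times. By Lemma 3.1, we may
apply Lemma 2.3 to $w=|df|^2$, and this finishes the proof.
\end{proof}

\subsection{Higher derivatives}

Embed $N$ isometrically in some $\R^K$ and regard $f$ as $\R^K$-valued.
If $\mathrm{II}$ is the second fundamental form of $N$, then
$Y_AY_Af=\nabla_{Y_A}f_{Y_A}+\mathrm{II}_f(Y_Af,Y_Af)$. After extending
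$\mathrm{II}$ smoothly to $\R^K$, we can write the flow as
\[
\partial_tf=L_\e f+F,\qquad F=G(f,Y_1f,\dots,Y_qf), \tag{4.1}
\]
where $G(y,\xi_1,\dots,\xi_q)=-\sum_A\mathrm{II}_y(\xi_A,\xi_A)$ is a
smooth map independent of $\e$.

\begin{proposition}
Every derivative of $f$ in $(x,t)$ is bounded on $M\times[0,T)$ by a
constant independent of $\e$ and $T$.
\end{proposition}

\begin{proof}
Fix an even integer $k>0$, and put
\[
P=(1-\Delta)^{k/2},\qquad v=Pf,\qquad
D=\Big(\sum_A\|Y_Av\|^2\Big)^{1/2}.
\]
Then $\|v\|=\|f\|_k$ and $D\ge\|\nabla^Hv\|$. By ellipticity of $P$, we
have $\|Qf\|\le C_Q\|v\|$ for every differential operator $Q$ of order at
most $k$. From (4.1),
\[
\frac{d}{dt}\|v\|^2=-2D^2+2([P,L_\e]f,v)+2(PF,v). \tag{4.2}
\]
For $Y=Y_A$ we have
\[
[P,Y^*Y]=Y^*[P,Y]+Y[P,Y^*]+[[P,Y^*],Y].
\]
The three commutators on the right have order at most $k$. Moving the
factors $Y^*$ and $Y$ onto $v$, we get
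\[
|([P,L_\e]f,v)|\le C\|v\|\,(D+\|v\|).
\]
The arguments of $G$ in (4.1) are bounded, by Proposition 4.1 and the
compactness of $N$. Also
$\|Y_Af\|_k=\|Y_Av+[P,Y_A]f\|\le D+C\|v\|$. Theorem 2.4 therefore gives
\[
\|PF\|=\|F\|_k\le C(1+\|v\|+D).
\]
Substituting into (4.2), we find
\[
\frac{d}{dt}\|v\|^2\le-2D^2+C\|v\|(1+\|v\|+D)
\le-\|\nabla^Hv\|^2+C(\|v\|^2+1).
\]
Moreover $\|v\|_{-k}=\|f\|$ is bounded, since $N$ is compact. By Lemma
2.2, $\|f\|_k$ is bounded independently of $t$, $T$ and $\e$. As $k$ is
arbitrary, the Sobolev embedding bounds all spatial derivatives of $f$.
The derivatives involving $t$ are then bounded by (4.1).
\end{proof}

\subsection{Long-time existence}

\begin{proof}[Proof of Theorem A, except for uniqueness]
For $0<\e\le1$, let $f^\e$ be the maximal solution of (1.4) given by
Theorem 1.1. If its existence time $T$ were finite, Proposition 4.2 would
extend it smoothly to $M\times[0,T]$. Theorem 1.1, applied to
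$f^\e(\cdot,T)$, would then continue it beyond $T$. So $T=\infty$.

By Proposition 4.2 and the Arzel\`a--Ascoli theorem, there is a sequence
$\e_j\to0$ such that $f^{\e_j}$ converges, with all derivatives, on
compact subsets of $M\times[0,\infty)$. The limit $f$ is smooth, takes
values in $N$, has initial value $\varphi$, and solves (4.1) with $\e=0$.
Thus it solves (0.3). Propositions 4.1 and 4.2 give the asserted bounds.
\end{proof}

\section{A Hartman type lemma and convergence}

Let $d_N$ be the distance on $N$ and $\iota>0$ its injectivity radius.

\begin{lemma}
Let $f$ and $\tilde f$ be smooth solutions of $\partial_tf=\tau_H(f)$ on
$M\times[t_0,T)$, and put $\rho(t)=\sup_Md_N(f(\cdot,t),\tilde
f(\cdot,t))$. If $\rho(t_0)<\iota$, then $\rho(t)\le\rho(t_0)$ for all
$t\in[t_0,T)$.
\end{lemma}

\begin{proof}
On the set $\{d_N<\iota\}\subset N\times N$, the function $\sigma=d_N^2$
agrees locally with the squared distance of the universal cover of $N$,
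which is a Hadamard manifold. Hence $\sigma$ is smooth there, and its
Hessian for the product metric is nonnegative. The map
$\Phi=(f,\tilde f)$ solves the flow with target $N\times N$. As long as
$\rho<\iota$, the chain rule gives
\[
(\partial_t-\Delta_H)(\sigma\circ\Phi)
=-\sum_i\operatorname{Hess}\sigma(\Phi_{X_i},\Phi_{X_i})\le0.
\]
At a spatial maximum of a function $\psi$ we have $X_i\psi=0$ and
$X_i^2\psi\le0$, so $\Delta_H\psi\le0$. Suppose that $\rho<\iota$ on
$[t_0,t_1]$. For $\eta>0$, the function $\sigma\circ\Phi-\eta t$ must
then attain its maximum over $M\times[t_0,t_1]$ at $t=t_0$. Letting
$\eta\to0$, we get $\rho\le\rho(t_0)$ on $[t_0,t_1]$. Since $\rho$ is
continuous, it never reaches $\iota$, and the lemma follows.
\end{proof}

The case $\rho(0)=0$ gives the uniqueness in Theorem A.

\begin{proof}[Proof of Theorem B]
By (1.5) with $\e=0$,
\[
\int_0^\infty\|\tau_H(f)\|^2\,dt\le E_H(\varphi).
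\]
Choose $t_j\to\infty$ with $\|\tau_H(f(\cdot,t_j))\|\to0$. By Theorem A
we may assume that $f(\cdot,t_j)$ converges in $C^\infty$ to a smooth map
$f_\infty:M\to N$. Then $\tau_H(f_\infty)=0$, so $f_\infty$ is a
stationary solution of the flow. For large $j$, Lemma 5.1 gives
\[
\sup_{t\ge t_j}\sup_Md_N(f(\cdot,t),f_\infty)
\le\sup_Md_N(f(\cdot,t_j),f_\infty),
\]
and the right side tends to $0$. Thus $f(\cdot,t)\to f_\infty$ uniformly
as $t\to\infty$. The family $\{f(\cdot,t)\}$ is precompact in $C^\infty$,
so the convergence holds in $C^\infty$.

Finally, the flow is a homotopy from $\varphi$ to $f(\cdot,t_j)$. For
large $j$, the unique shortest geodesics from $f(x,t_j)$ to
$f_\infty(x)$ give a homotopy from $f(\cdot,t_j)$ to $f_\infty$.
\end{proof}

\begin{thebibliography}{DLY}

\bibitem[Al]{Al} N. D. Alikakos, \emph{$L^p$ bounds of solutions of
reaction-diffusion equations}, Comm. Partial Differential Equations
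\textbf{4} (1979), 827--868.

\bibitem[AGJ]{AGJ} R. Assimos, Y. Gui and J. Jost, \emph{Lipschitz
regularity of sub-elliptic harmonic maps into CAT(0) spaces},
arXiv:2312.17112.

\bibitem[BDU]{BDU} E. Barletta, S. Dragomir and H. Urakawa,
\emph{Pseudoharmonic maps from nondegenerate CR manifolds to Riemannian
manifolds}, Indiana Univ. Math. J. \textbf{50} (2001), 719--746.

\bibitem[CC]{CC} L. Capogna and G. Citti, \emph{Regularity for
subelliptic PDE through uniform estimates in multi-scale geometries},
arXiv:1504.04762.

\bibitem[ChC]{ChC} S.-C. Chang and T.-H. Chang, \emph{On the existence of
pseudoharmonic maps from pseudohermitian manifolds into Riemannian
manifolds with nonpositive sectional curvature}, Asian J. Math.
\textbf{17} (2013), 1--16.

\bibitem[Do]{Do} Y. Dong, \emph{Eells--Sampson type theorems for
subelliptic harmonic maps from sub-Riemannian manifolds}, J. Geom. Anal.
\textbf{31} (2021); arXiv:1903.04702. Theorem labels refer to the arXiv
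version.

\bibitem[DLY]{DLY} Y. Dong, H. Luo and W. Yu, \emph{On subelliptic
harmonic maps with potential}, arXiv:2202.06346.

\bibitem[ES]{ES} J. Eells and J. H. Sampson, \emph{Harmonic mappings of
Riemannian manifolds}, Amer. J. Math. \textbf{86} (1964), 109--160.

\bibitem[Ha]{Ha} P. Hartman, \emph{On homotopic harmonic maps}, Canad. J.
Math. \textbf{19} (1967), 673--687.

\bibitem[H\"o]{Ho} L. H\"ormander, \emph{Hypoelliptic second order
differential equations}, Acta Math. \textbf{119} (1967), 147--171.

\bibitem[JX]{JX} J. Jost and C.-J. Xu, \emph{Subelliptic harmonic maps},
Trans. Amer. Math. Soc. \textbf{350} (1998), 4633--4649.

\bibitem[Ko]{Ko} J. J. Kohn, \emph{Pseudo-differential operators and
hypoellipticity}, Proc. Sympos. Pure Math. \textbf{23}, Amer. Math. Soc.,
1973, 61--69.

\bibitem[KN]{KN} J. J. Kohn and L. Nirenberg, \emph{Degenerate
elliptic-parabolic equations of second order}, Comm. Pure Appl. Math.
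\textbf{20} (1967), 797--872.

\bibitem[Mo]{Mo} J. Moser, \emph{A Harnack inequality for parabolic
differential equations}, Comm. Pure Appl. Math. \textbf{17} (1964),
101--134.

\bibitem[RY]{RY} Y. Ren and G. Yang, \emph{Pseudo-harmonic maps from
pseudo-Hermitian manifolds to Riemannian manifolds}, arXiv:1709.00718.

\bibitem[Ta]{Ta} M. E. Taylor, \emph{Partial Differential Equations III:
Nonlinear Equations}, 2nd ed., Springer, 2011.

\end{thebibliography}

\end{document}
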